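\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cou}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Th}{\mathbf{T}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\swf}{\operatorname{SWF}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dir}{{\not\!\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\del}{\partial}

\begin{document}

\title[A short proof of the gluing theorem]{A short proof of the gluing theorem for the relative Bauer-Furuta invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu proved that if a closed four-manifold is cut along a rational homology sphere, then its Bauer-Furuta invariant can be recovered by pairing the relative invariants of the two halves. We give a shorter proof, which is $S^1$-equivariant and works over the whole Picard torus. We express the pairing as the degree of a map between Hilbert bundles. Three explicit homotopies then lead from this map to the Seiberg-Witten map of the closed manifold.
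\end{abstract}

\maketitle

\section{Introduction}

Bauer and Furuta \cite{BF} refined the Seiberg-Witten invariant of a closed $spin^c$ four-manifold $X$ to an $S^1$-equivariant stable map $\Psi(X):\Th(X)\to\Sph$. Here $\Sph$ is the sphere spectrum, and $\Th(X)$ is the Thom spectrum of the Dirac index bundle over the Picard torus, desuspended by $H^2_+(X)$. Bauer \cite{B} showed that $\Psi$ takes connected sums to smash products.

To a rational homology sphere $Y$, Manolescu \cite{M1} associated a Floer spectrum $\swf(Y)$ and a duality morphism
$$\eta:\swf(Y)\wedge\swf(-Y)\to\Sph.$$
A four-manifold $X_1$ bounding $Y$ has a relative invariant $\Psi(X_1):\Th(X_1)\to\swf(Y)$. We use its definition as corrected by Khandhawit \cite{Kh}. The purpose of this article is to give a simpler proof of the main result of \cite{M2}.

\begin{theorem}[Manolescu]\label{gluing}
Let $X=X_1\cup_Y X_2$ be a closed, connected, oriented $spin^c$ four-manifold, where $\del X_1=Y=-\del X_2$ is connected and $b_1(Y)=0$. Under the natural identification $\Th(X)=\Th(X_1)\wedge\Th(X_2)$, there is an equality of $S^1$-equivariant stable morphisms
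$$\Psi(X)=\eta\circ\bigl(\Psi(X_1)\wedge\Psi(X_2)\bigr).$$
\end{theorem}

The connectedness of $Y$ is part of the original statement, as clarified in \cite{M3}. There is no condition on $b_1(X_j)$ or on the metric of $Y$. The variant for cobordisms and the applications in \cite{M2} will not be discussed here.

The proof in \cite{M2}, amended in \cite{M3}, passes through a long chain of finite dimensional maps. It deforms the gauge fixing conditions along $Y$, and it constructs approximations on $X_1$, $X_2$ and $X$ whose normal derivatives along $Y$ are compatible to high order. Khandhawit, Lin and Sasahira \cite{KLS} gave a detailed proof of a more general theorem, which allows $b_1(Y)>0$. Since $\Psi(X_1)$, $\Psi(X_2)$ and $\eta$ are defined with different index pairs, they develop a quantitative Conley theory of $T$-tame pairs. They then deform the pairing in two steps and the Seiberg-Witten maps in seven more. Later gluing theorems, such as those of \cite{IT} and \cite{Mi}, follow these proofs.

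Our argument differs from them in three ways. First, a map to a sphere is determined up to homotopy by its germ along the preimage of zero. After flowing for a long time, the germ of the pairing no longer involves the index pairs. Thus the pairing does not have to be deformed, and no tameness is needed. Second, all our homotopies take place in Hilbert bundles. Approximate solutions are estimated only once, and no approximation on $X$ has to be matched with those on the halves. Third, the mismatches of gauge and of regularity along $Y$ are each removed by a straight line homotopy of the nonlinear term, with the linear operator held fixed. In the first of these the zeros move by gauge transformations, and in the second they do not move.

Several ingredients come from earlier work. The comparison of the pairing with a difference of boundary values is the plan of \cite{M2}. That paper also contains versions of our property (D3) and of the estimate (\ref{half}), the method of bounding a weak norm before a strong one, and a last homotopy with constant zero set. A neck whose length is a flow time appears in \cite{KLS}. The degree is that of \v{S}varc \cite{Sv} and \cite{BF}. Deforming spectral boundary conditions into matching conditions is standard in index theory; see \cite{BB}. We quote no gluing result, and no lemma of \cite{M2} or \cite{KLS}. Besides elliptic theory, we use the facts on which the definitions of the invariants rest and the local compactness theorem of \cite{KM}.

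\section{The setup}

Give $X$ a metric which is a product on a neck $[-1,1]\times Y$, meeting $X_1$ in $[-1,0]\times Y$. (The width of the neck is only a matter of notation.) Fix a $spin^c$ connection $A$ on $X$ which on the neck is pulled back from a connection on $Y$ with flat determinant. The spinor bundles are $W^\pm$ on $X$ and $W$ on $Y$. We fix an integer $k\geq 4$ and write $\|\cdot\|_m$ for the $L^2_m$ norm. All sets and maps are taken to be $S^1$-invariant and $S^1$-equivariant, respectively.

\subsection{The flow on $Y$.}
The material in this subsection is from \cite{M1}. Let $V$ be the $L^2_{k+1/2}$ completion of $i\ker d^*\oplus\Gamma(W)$, and let $l=(*d,\dir)$. We define the Sobolev norms on $V$ by powers of $1+l^2$. A \emph{trajectory} is a solution of
$$\dot\gamma=-(l+c)\gamma,$$
where $c$ is the nonlinear part of the Seiberg-Witten vector field in Coulomb gauge. As a map from $L^2_k$ to $L^2_k$, it is continuous and bounded on bounded sets. Adding a suitable $dt$ component to the connection turns a trajectory into a solution of the Seiberg-Witten equations on the cylinder.

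Let $p^0$ and $p_0$ be the spectral projections of $l$ for $(-\infty,0]$ and $(0,\infty)$. Given $n>0$, let $p_-$, $p$, $p_+$ be those for $(-\infty,-n]$, $(-n,n]$, $(n,\infty)$. Set $V_n=pV$, and let $B\subset V_n$ be the closed ball of radius $R'$. The vector field $-(l+pc)$, cut off outside a neighborhood of $B$, generates a flow $\vp$ on $V_n$. If $R'$ is large and $n$ is large compared to $R'$, the set
$$S=\{z:\vp_{\rr}(z)\subset B\}$$
lies in $\inte B$. Its Conley index is the quotient $N/L$ of an index pair $L\subset N\subset B$. Recall that $N$ and $L$ are compact, and that an orbit starting in $N$ cannot leave $N$ before it has met $L$.

Two index pairs $(N',L')$ and $(N,L)$ are compared by the \emph{flow map} \cite[Lemma 4.7]{Sa}. For every large $\tau$, this is the homotopy equivalence $N'/L'\to N/L$ given by
\begin{equation}\label{flowmap}
z\mapsto\begin{cases}
\vp_{3\tau}(z)&\text{if }\vp_{[0,2\tau]}(z)\subset N'\setminus L'\text{ and }\vp_{[\tau,3\tau]}(z)\subset N\setminus L,\\
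*&\text{otherwise.}
\end{cases}
\end{equation}

The spectrum $\swf(Y)$ is the Conley index desuspended by $p^0V_n$, and $\swf(-Y)$ is the index of the reverse flow desuspended by $p_0V_n$. To remove the dependence on the metric, one also shifts each of these spectra, along with the corresponding $\Th(X_j)$, by a rational multiple of $\cc$. As we have assigned $\ker l$ to one side only, the two shifts are opposite. They cancel in Theorem~\ref{gluing}, so we leave them out.

\subsection{The Seiberg-Witten maps.}
Consider the imaginary 1-forms on $X_j$ which are coclosed and have coclosed pullback to $Y$. Let $\Cou_j$ be the $L^2$ orthogonal complement of the closed forms inside this double Coulomb slice.

Since $H^1(Y;\zz)=0$, a basis of $H^1(X_j;\zz)$ can be represented by smooth maps $u:X_j\to S^1$ equal to $1$ on the neck. Let $\Lambda_j$ be the group they generate, and $\hh_j$ the real span of the forms $u^{-1}du$. By \cite[Proposition 1]{Kh} there is a splitting
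\begin{equation}\label{split}
i\Omega^1(X_j)=\Cou_j\oplus\hh_j\oplus i\,d\Omega^0(X_j).
\end{equation}
It is obtained by solving a Dirichlet problem, and is bounded in $L^2_{k+1}$. Closed 1-forms on $Y$ are exact, so
\begin{equation}\label{trace}
\text{the $\Cou_j$ part of a form $b$ pulls back to the coclosed part of $b|_Y$.}
\end{equation}

An element $u\in\Lambda_j$ acts on $h\in\hh_j$ by subtracting $u^{-1}du$, on spinors by multiplication, and trivially on the other forms below. The quotients
\begin{align*}
\E_j&=\bigl(\hh_j\times L^2_{k+1}(\Cou_j\oplus\Gamma(W^+))\bigr)/\Lambda_j,\\
\F_j&=\bigl(\hh_j\times L^2_{k}(i\Omega^2_+(X_j)\oplus\Gamma(W^-))\bigr)/\Lambda_j
\end{align*}
are Hilbert bundles over the Picard torus $P_j=\hh_j/\Lambda_j$, with norms defined using $A+h$. The Seiberg-Witten map is $sw=D+Q:\E_j\to\F_j$, where
$$D(a,\phi)=(d^+a,\dir_{A+h}\phi),\qquad Q(a,\phi)=(F^+_A-\sigma(\phi,\phi),\,a\cdot\phi)$$
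and $\sigma$ is the usual quadratic term. The map $Q$ is continuous and bounded on bounded sets from $L^2_k$ to $L^2_k$, hence compact on $\E_j$. Restriction to $Y$ is a fiberwise linear map $r:\E_j\to V$. It is onto on each fiber, by the trace theorem and (\ref{trace}).

By \cite[Proposition 2]{Kh}, the operators $(D,p^0r):\E_1\to\F_1\oplus p^0V$ are Fredholm, and
\begin{equation}\label{elliptic}
\|x\|_{k+1}\leq C\bigl(\|Dx\|_k+\|p^0rx\|_{k+1/2}+\|x\|_k\bigr).
\end{equation}
The same holds on $X_2$ with $p_0$ in place of $p^0$. The spectra $\Th(X_j)$ are the Thom spectra of the two index bundles.

By the Mayer-Vietoris sequence, the Picard torus of $X$ is $P=P_1\times P_2$. We define $sw=D+Q:\E\to\F$ over $P$ by the same formulas, using the coexact forms on $X$, the space $\hh=\hh_1\oplus\hh_2$ and the group $\Lambda_1\times\Lambda_2$.

It is more customary to replace $h$ by the cohomologous form $h-d\xi_h$ which is harmonic (on $X$) or lies in the double Coulomb slice (on $X_j$). We can take $\xi_h$ linear in $h$, and zero at a base point in $Y$ or on all of $Y$, respectively. Multiplication of the spinors by $e^{\xi_h}$ then identifies our bundles and the maps $sw$ and $r$ with the customary ones.

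\subsection{Degrees.}
We recall the construction of \cite{Sv} and \cite[Section 2]{BF} in a local form. Let $E$ and $F$ be Hilbert bundles over a compact manifold, possibly of finite rank. Each is the sum of a real bundle with trivial action and a complex bundle with the scalar action. Let $f=D+Q:E\to F$ preserve fibers, where $D$ is a continuous family of linear Fredholm operators, and $Q$ is continuous and takes bounded sets to relatively compact sets. Then $f$ is proper on closed bounded sets. In particular, a closed bounded set of zeros is compact.

Suppose $\Omega\subset E$ is open and $Z=\Omega\cap f^{-1}(0)$ is compact. Choose a bounded open set $\W\supset Z$ with closure in $\Omega$. By properness, $\|f\|\geq2\delta$ on $\del\W$ for some $\delta>0$. Using Kuiper's theorem, choose a finite rank subbundle $U\subset F$ with $U+\im D=F$, and a map $Q':\overline{\W}\to U$ within $\delta$ of $Q$. For instance, $Q'$ can be the projection of $Q$ to a large $U$. Set $U'=D^{-1}U$. The map
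$$D+Q':U'\cap\overline{\W}\to U$$
has norm at least $\delta$ on $\del\W$. Collapse the complement of $\W$ in the source and that of a small ball in the target, after adding a bundle to both sides to make $U$ trivial. The result is a stable morphism
$$\deg(f,\Omega):\Th(D)\to\Sph,$$
where $\Th(D)$ is the Thom spectrum of the index bundle $U'-U$.

The possible $Q'$ form a convex set, enlarging $U$ suspends the map up to homotopy, and the collapse sees only a neighborhood of the zeros. Hence the degree depends only on $f$ and $Z$. We write $\deg f$ when $Z$ is the whole zero set. By definition,
$$\Psi(X)=\deg(sw:\E\to\F).$$
We need three properties, all of which follow directly from the construction.

\smallskip
\noindent\textbf{(D1) Locality.} Suppose $E$ has finite rank and $F$ is trivial with fiber $U$. Let $\Theta$ be a pointed map from the Thom space of $E$ to the one-point compactification of a convex open neighborhood of $0\in U$. If $\Theta^{-1}(0)=Z$ and $\Theta=f$ near $Z$, then $\Theta$ represents $\deg(f,\Omega)$. Indeed, the two maps agree once we collapse the complement of a small enough ball in $U$.

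\smallskip
\noindent\textbf{(D2) Homotopy.} If the maps $f_s$ and sets $\Omega_s$ together satisfy the hypotheses above over the product of the base with $[0,1]$, then $\deg(f_0,\Omega_0)=\deg(f_1,\Omega_1)$. Here the Thom spectra are identified along the path of linear parts. To see this, apply the construction over the product.

\smallskip
\noindent\textbf{(D3) Reduction.} Suppose $Q$ takes values in a closed subbundle $F'\subset F$ with $F'+\im D=F$. Then $f$ and its restriction $D^{-1}F'\to F'$ have the same index bundle and the same degree. Indeed, we may take $U\subset F'$, and then one finite dimensional map computes both.

\subsection{The relative invariants.}
We follow \cite{M1} and \cite{Kh}. Trivialize $\F_j$ isometrically. For each $n$ choose a finite dimensional subspace $U_j$ of the fiber, so that the orthogonal projections $\pi_j$ onto $U_j$ tend pointwise to the identity as $n\to\infty$. We take $U_j$ large enough for
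\begin{equation}\label{transverse}
(D,p_-r):\E_1\to(\F_1/U_1)\oplus p_-V,\qquad (D,p_+r):\E_2\to(\F_2/U_2)\oplus p_+V
\end{equation}
to be onto. Their kernels $U_1'$ and $U_2'$ are vector bundles of finite rank.

Choose, in this order, $R$, $R'$ and $n$ large, and $\epsilon$ small. On the set of $x\in U_j'$ with $\|x\|_{k+1}\leq R$ and $\|\pi_jsw(x)\|_k\leq\epsilon$, consider the map
$$\psi_j(x)=(\pi_jsw(x),\,prx).$$
By \cite[Theorem 4]{M1} there is an index pair $(N_j,L_j)$ in $B$, for $\vp$ if $j=1$ and for the reverse flow if $j=2$, such that $prx\in N_j$ on this set, and $prx\in L_j$ if moreover $\|x\|_{k+1}=R$. The pairs constructed there also have the following property:
\begin{equation}\label{exit}
\begin{gathered}
\text{every point of $L_1$ leaves $B$ in forward time,}\\
\text{and every point of $L_2$ leaves $B$ in backward time.}
\end{gathered}
\end{equation}
(The exit set is made by flowing, inside $B$, a compact set of points which leave $B$.) Sending all other $x$ to the base point, we obtain a map $\psi_j$ from the Thom space of $U_j'$ to $U_j^+\wedge N_j/L_j$. Here $U_j^+$ stands for the $\epsilon$-ball modulo its boundary. The invariants $\Psi(X_1)$ and $\Psi(X_2)$ are the desuspensions of $\psi_1$ and $\psi_2$ by $U_1\oplus p^0V_n$ and $U_2\oplus p_0V_n$.

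\subsection{The duality morphism.}
The morphism $\eta$ comes from the duality of \cite{McC} and \cite{Cor}, and we use the formula that defines it in \cite{M2}. Take an isolating block $N\subset B$ for $S$. This is a compact submanifold of codimension zero with $\del N=L\cup\bar L$, such that $(N,L)$ and $(N,\bar L)$ are index pairs for the flow and its reverse. Then $\eta:N/L\wedge N/\bar L\to V_n^+$ is given by
$$\eta(z_1,z_2)=m_1(z_1)-m_2(z_2),$$
where $V_n^+$ is $V_n$ with the complement of a small ball collapsed. The maps $m_1,m_2:N\to N$ push $N$ off $\bar L$ and $L$, respectively, inside a collar of $\del N$. The collar can be as thin as we like. Hence we may assume that the $m_j$ fix a given compact subset of $\inte N$, and move each point by less than a given $\delta>0$. Nothing else about them will be used.

In desuspending $\eta$, we identify $p^0V_n\oplus p_0V_n$ with $V_n$ by $(v_1,v_2)\mapsto v_1-v_2$, which makes $\eta$ compatible with increasing $n$. In composing $\eta$ with $\psi_1\wedge\psi_2$, we insert the flow maps $N_1/L_1\to N/L$ and $N_2/L_2\to N/\bar L$.

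\section{Compactness along a neck}

We will work with one family of maps over $P$,
$$G_{s,T}:\E_1\times\E_2\to\F_1\times\F_2\times V,\qquad s\in[0,1],\ T\geq0.$$
Write $y_j=rx_j$. The $\F_j$ component of $G_{s,T}(x_1,x_2)$ is
$$Dx_j+(1-s+s\pi_j)Q(x_j),$$
and the $V$ component is the sum of three orthogonal terms:
$$\bigl(\vp_T(py_1)-\vp_{-T}(py_2)\bigr)+p_-\bigl(y_1-(1-s)y_2\bigr)+p_+\bigl((1-s)y_1-y_2\bigr).$$
For large $T$ the map $G_{1,T}$ will compute the pairing. At the other extreme,
$$G_{0,0}(x_1,x_2)=\bigl(sw(x_1),\,sw(x_2),\,y_1-y_2\bigr).$$

Let $K_T\subset\E_1\times\E_2$ be the closed set defined by
$$\|x_j\|_{k+1}\leq R,\qquad\vp_{[0,T]}(py_1)\subset B,\qquad\vp_{[-T,0]}(py_2)\subset B.$$
Let $\Omega_T$ be the open set defined in the same way, with strict inequalities and with $\inte B$ instead of $B$.

\begin{proposition}\label{compact}
Let $R$ and $R'$ be sufficiently large, and $n$ sufficiently large compared to them. Then, for all $s\in[0,1]$ and all $T\geq0$, every zero of $G_{s,T}$ in $K_T$ lies in $\Omega_T$.
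\end{proposition}

The proof uses two lemmas. The first is linear.

\begin{lemma}\label{ode}
There is a constant $C$ such that every path $y:[-1,0]\to V$ of class $L^2_1(L^2_k)\cap L^2(L^2_{k+1})$ satisfies
$$\|p_0y(0)\|^2_{k+1/2}\leq C\int_{-1}^0\bigl(\|\dot y+ly\|_k^2+\|y\|_k^2\bigr)\,dt.$$
For paths on $[0,1]$ the same holds with $p^0$ in place of $p_0$.
\end{lemma}

\begin{proof}
Let $z(t)$ be the component of $y(t)$ in an eigenspace of $l$ with eigenvalue $\nu\geq0$. Integrating the derivative of $(1+t)e^{\nu t}z$ gives
$$z(0)=\int_{-1}^0e^{\nu t}\bigl((1+t)(\dot z+\nu z)+z\bigr)\,dt.$$
Since $\int_{-1}^0e^{2\nu t}dt\leq1/(1+\nu)$, the Cauchy-Schwarz inequality yields
$$(1+\nu)|z(0)|^2\leq2\int_{-1}^0\bigl(|\dot z+\nu z|^2+|z|^2\bigr)\,dt.$$
Multiply by $(1+\nu^2)^k$ and sum over $\nu$. For the second assertion, reverse time.
\end{proof}

Given $x_j\in\E_j$, restrict it to the slices $\{t\}\times Y$ of the neck and project $L^2$-orthogonally to $V$. We call the result the \emph{collar path} of $x_j$. Its value at $t=0$ is $y_j$. Under the usual identifications on a cylinder, applying $\del_t+l$ to it gives the projection of $Dx_j$ to $V$. Thus the integral in Lemma~\ref{ode} is at most $C(\|Dx_j\|_k+\|x_j\|_k)^2$ for this path, and we get
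\begin{equation}\label{half}
\begin{aligned}
\|p_0y_1\|_{k+1/2}&\leq C(\|Dx_1\|_k+\|x_1\|_k),\\
\|p^0y_2\|_{k+1/2}&\leq C(\|Dx_2\|_k+\|x_2\|_k).
\end{aligned}
\end{equation}

The second lemma concerns exact solutions.

\begin{lemma}\label{exact}
There is a constant $C_0$ with the following property. Let $\gamma$ be a trajectory, bounded in $V$, of one of these kinds:
\begin{itemize}
\item[(a)] $\gamma$ is defined on $[0,T]$ for some $T\geq0$ and runs from $rx_1$ to $rx_2$, where $sw(x_1)=0$ and $sw(x_2)=0$;
\item[(b)] $\gamma$ is defined on $[0,\infty)$ with $\gamma(0)=rx_1$, or on $(-\infty,0]$ with $\gamma(0)=rx_2$, where $sw(x_j)=0$;
\item[(c)] $\gamma$ is defined on $\rr$.
\end{itemize}
Then $\|\gamma(t)\|_k\leq C_0$ for all $t$, and $\|x_j\|_{k+1}\leq C_0$ for each $x_j\in\E_j$ involved.
\end{lemma}

\begin{proof}
A bounded trajectory is of finite type: the Chern-Simons-Dirac functional and the $C^0$ norm of the spinor are bounded along it. Cases (b) and (c) are therefore the universal bounds used to define $\Psi(X_j)$ and $\swf(Y)$; see \cite[Corollary 2]{Kh} and \cite[Proposition 1]{M1}.

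In case (a), the three pieces form a configuration $(A+a,\phi)$ on the closed manifold
$$X(T)=X_1\cup([0,T]\times Y)\cup X_2.$$
It is $C^1$ on each piece, and only the $dt$ component of $a$ can jump at the seams. Such a jump does not contribute to $da$, so the Seiberg-Witten equations hold on $X(T)$ in the sense of distributions. Write $a=b+d\zeta$ with $d^*b=0$. As $a$ and $d^+a$ are bounded, $\zeta$ and $b$ are in $L^8_1$. Hence $(A+b,e^\zeta\phi)$ is an $L^8_1$ solution in Coulomb gauge, and is smooth by the usual bootstrapping.

Now we use the analytic energy of this solution \cite[Section 4.5]{KM}. It is the integral of a gauge invariant density which is at least $-\mathrm{scal}^2/16$. On a cylinder $[t,t']\times Y$ it is twice the drop of the Chern-Simons-Dirac functional, so it is nonnegative. On $X(T)$ it is a characteristic number, independent of $T$. Consider the domains
$$X_1\cup([0,1]\times Y),\qquad[t-1,t+1]\times Y\ \ (0\leq t\leq T),\qquad([T-1,T]\times Y)\cup X_2.$$
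The complement of each consists of cylinders and at most two pieces of fixed geometry. Thus the energy of each domain has an upper bound independent of $t$, $T$ and the solution.

On a fixed compact manifold with boundary, a sequence of solutions of bounded energy has a subsequence which converges, modulo gauge, in $C^\infty$ on interior domains \cite[Theorem 5.1.1]{KM}. It follows that $x_j$ and $\gamma(t)$ are gauge equivalent to configurations with uniformly bounded $C^{k+1}$ norm. Using (\ref{split}) on $X_j$ and the Hodge decomposition on $Y$, we can gauge transform these to uniformly bounded elements of $\E_j$ and $V$. Finally, gauge equivalent elements of $\E_j$, or of $V$, differ by a constant in $S^1$ and so have the same norm.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compact}]
A zero of $G_{s,T}$ in $K_T$ determines an orbit segment $\gamma:[0,2T]\to B$ of $\vp$, with
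\begin{equation}\label{match}
\begin{aligned}
\gamma(0)&=py_1,&\qquad p_-y_1&=(1-s)p_-y_2,\\
\gamma(2T)&=py_2,&\qquad p_+y_2&=(1-s)p_+y_1.
\end{aligned}
\end{equation}
Fix $R$ and $R'$. We first claim that for large $n$ all such zeros satisfy
\begin{equation}\label{weak}
\|x_j\|_k\leq C_0+1,\qquad\max_t\|\gamma(t)\|_k\leq C_0+1.
\end{equation}

Otherwise there are counterexamples $(x_{1,n},\gamma_n,x_{2,n})$, with parameters $s_n$ and $T_n$, for a sequence $n\to\infty$. Let $t_n$ be a time at which $\|\gamma_n\|_k$ is largest. Pass to a subsequence along which the base points converge in $P$, the numbers $t_n$ and $2T_n-t_n$ converge in $[0,\infty]$, and $x_{j,n}\to x_j$ weakly in $L^2_{k+1}$. Then $x_{j,n}$, $rx_{j,n}$ and $Q(x_{j,n})$ converge strongly in $L^2_k$. Since $\pi_j\to1$ pointwise, we have $sw(x_j)=0$.

The paths $\gamma_n$ are bounded in $L^2_{k+1/2}$ and their derivatives in $L^2_{k-1/2}$. By the Arzel\`a-Ascoli theorem, any sequence of their translates has a subsequence which converges in $L^2_k$, locally uniformly in time. The limit is a bounded trajectory, because $p\to1$ pointwise. If $T_n$ stays bounded, we arrive at case (a) of Lemma~\ref{exact}. If $T_n\to\infty$, the limits of $\gamma_n(\cdot)$ and $\gamma_n(2T_n+\cdot)$ put both $x_1$ and $x_2$ in case (b). The limit of $\gamma_n(t_n)$ then lies on one of these two half-trajectories, or on a trajectory as in (c). In all cases the norms in (\ref{weak}) have limits at most $C_0$. This contradiction proves the claim.

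Next we improve (\ref{weak}). In this paragraph, ``bounded'' means bounded independently of $R$, $R'$, $n$, $s$ and $T$. By (\ref{weak}) and the equations, $\|Dx_j\|_k$ and $\|\dot\gamma+l\gamma\|_k$ are bounded. Extend $\gamma$ continuously to $[-1,2T+1]$ by attaching the images under $p$ of the two collar paths. For $t\in[0,2T]$, apply Lemma~\ref{ode} on $[t-1,t]$ and on $[t,t+1]$. This bounds $p_0\gamma(t)$ and $p^0\gamma(t)$, and hence $\gamma(t)$, in $L^2_{k+1/2}$. By (\ref{match}),
$$p^0y_1=p^0\gamma(0)+(1-s)p_-y_2,\qquad p_0y_2=p_0\gamma(2T)+(1-s)p_+y_1.$$
Both are bounded in $L^2_{k+1/2}$, in view of (\ref{half}). Now (\ref{elliptic}) bounds $\|x_j\|_{k+1}$.

It suffices to take $R$ and $R'$ greater than the bounds just obtained.
\end{proof}

From now on $R$, $R'$ and $n$ are fixed so that Proposition~\ref{compact} holds and the maps $\psi_j$ are defined. By Lemma~\ref{exact}(a) with $T=0$, we may also assume that $\Omega_0$ contains all the zeros of $G_{0,0}$.

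\section{The pairing as a degree}

\subsection{The linear operators.}\label{sec:linear}
For bounded operators $\alpha$ and $\beta$ on $V$, set
$$\DD_{\alpha,\beta}(x_1,x_2)=\bigl(Dx_1,\ Dx_2,\ (p^0+\alpha p_0)y_1-(p_0+\beta p^0)y_2\bigr).$$
The operator $\DD_{0,0}$ is the direct sum of the two spectral boundary problems. Thus it is Fredholm, and $\Th(\DD_{0,0})=\Th(X_1)\wedge\Th(X_2)$. In particular $D\oplus D$ has closed range of finite codimension, so $\DD_{\alpha,\beta}$ is Fredholm exactly when its last component is Fredholm on $\ker(D\oplus D)$. On this kernel $p_0y_1$ and $p^0y_2$ are compact operators, by (\ref{half}) and Rellich's lemma. Therefore every $\DD_{\alpha,\beta}$ is Fredholm. These families form an affine space, so their Thom spectra are all canonically identified with $\Th(X_1)\wedge\Th(X_2)$.

The map $G_{s,T}$ is the sum of $\DD_{1-sp_+,\,1-sp_-}$ and a compact map, whose $V$ component is $(\vp_T-1)(py_1)-(\vp_{-T}-1)(py_2)\in V_n$. By Proposition~\ref{compact}, its zeros in $\Omega_T$ form a closed bounded set. Hence $\deg(G_{s,T},\Omega_T)$ is defined.

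\subsection{Removing the index pairs.}

\begin{proposition}\label{pairing}
For all large $T$ we have $\eta\circ(\Psi(X_1)\wedge\Psi(X_2))=\deg(G_{1,T},\Omega_T)$.
\end{proposition}

\begin{proof}
The difference $G_{1,T}-\DD_{0,0}$ takes values in $U=U_1\oplus U_2\oplus V_n$. By (\ref{transverse}), $U$ is transverse to $\DD_{0,0}$, with preimage $U_1'\times U_2'$. By (D3), we may replace $G_{1,T}$ by its restriction $g:U_1'\times U_2'\to U$, which is
$$g(x_1,x_2)=\bigl(\pi_1sw(x_1),\ \pi_2sw(x_2),\ \vp_T(py_1)-\vp_{-T}(py_2)\bigr).$$
Let $Z=g^{-1}(0)\cap K_T=g^{-1}(0)\cap\Omega_T$.

Choose an open neighborhood $O$ of $S$ with closure in $\inte N$. For $\delta$ small and all large $\tau$, the following holds:
\begin{equation}\label{near}
\begin{gathered}
\text{if }\vp_{[-\tau,0]}(z_1)\subset B,\ \ \vp_{[0,\tau]}(z_2)\subset B\ \text{ and }\ \|z_1-z_2\|\leq2\delta,\\
\text{then }z_1,z_2\in O.
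\end{gathered}
\end{equation}
If not, letting $\delta\to0$ and $\tau\to\infty$ would produce a point outside $O$ whose whole orbit lies in $B$. Fix such a $\delta$, and choose the maps $m_j$ in the definition of $\eta$ to fix $O$ and to move points by less than $\delta$. By (\ref{exit}) and compactness, we may also take $\tau$ so large that each point of $L_1$ leaves $B$ within time $\tau$, and likewise for $L_2$ in backward time.

Put $T=3\tau$. Let $\Theta$ be the composition of $\psi_1\wedge\psi_2$, the two flow maps (\ref{flowmap}), and $\eta$. It represents $\eta\circ(\Psi(X_1)\wedge\Psi(X_2))$. By (D1), it is enough to show that $\Theta^{-1}(0)\subset Z$ and that $\Theta=g$ near $Z$.

Suppose $\Theta(x_1,x_2)=0$. None of the maps being composed gives the base point, so $(x_1,x_2)\in K_T$. Moreover $\pi_jsw(x_j)=0$, and the points $z_1=\vp_T(py_1)$ and $z_2=\vp_{-T}(py_2)$ satisfy $m_1(z_1)=m_2(z_2)$. By (\ref{near}) they lie in $O$, where $m_1$ and $m_2$ are the identity. Thus $z_1=z_2$ and $(x_1,x_2)\in Z$.

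Conversely, a point of $Z$ gives an orbit segment $\gamma:[0,6\tau]\to B$, and $\gamma([\tau,5\tau])\subset O$ by (\ref{near}). Hence the open conditions
\begin{gather*}
(x_1,x_2)\in\Omega_T,\qquad\|\pi_jsw(x_j)\|_k<\epsilon,\\
\vp_{[\tau,3\tau]}(py_1)\subset O,\qquad\vp_{[-3\tau,-\tau]}(py_2)\subset O
\end{gather*}
hold on a neighborhood of $Z$. There we have $py_1\in N_1$. Each point of $\vp_{[0,2\tau]}(py_1)$ stays in $B$ for a further time $\tau$, so this segment misses $L_1$. It therefore remains in $N_1\setminus L_1$. Since also $O\subset N\setminus L$, the flow map sends $py_1$ to $\vp_T(py_1)\in O$. In the same way, the other flow map sends $py_2$ to $\vp_{-T}(py_2)\in O$. On nearby points of $O$ the map $\eta$ is the difference, so $\Theta=g$ near $Z$.
\end{proof}

\section{Three homotopies}

It remains to show that $\deg(G_{1,T},\Omega_T)=\Psi(X)$.

\subsection{Shrinking the neck.}
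Consider the maps $G_{s,sT}$ on the sets $\Omega_{sT}$, for $s\in[0,1]$. By Proposition~\ref{compact}, the zeros of this homotopy are the same as its zeros in the closed bounded set $\{(s,x):x\in K_{sT}\}$. They form a compact set, so (D2) gives
$$\deg(G_{1,T},\Omega_T)=\deg G_{0,0}.$$
Set
$$\E_{12}=\{(x_1,x_2)\in\E_1\times\E_2:rx_1=rx_2\},\qquad\F_{12}=\F_1\times\F_2.$$
The nonlinear part of $G_{0,0}$ takes values in $\F_{12}$, and $r$ is onto. By (D3) and Proposition~\ref{pairing},
\begin{equation}\label{one}
\eta\circ(\Psi(X_1)\wedge\Psi(X_2))=\deg(sw:\E_{12}\to\F_{12}).
\end{equation}

We view elements of $\E_{12}$ and $\F_{12}$ as $L^2$ sections over $X$. For $(a,\phi)\in\E_{12}$, only the normal component of $a$ can jump along $Y$. Thus $D(a,\phi)$ is the same whether it is computed on the two halves or as a distribution on $X$.

\subsection{Changing the gauge.}
Let $\tilde\E$ be the Hilbert bundle over $P$ of pairs $(b,\phi)$ which are continuous on $X$ and of class $L^2_{k+1}$ on each half, with $b$ coexact on $X$. It contains $\E$.

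\begin{lemma}\label{regular}
Let $x=(b,\phi)$ be of class $L^2$ on $X$, with $b$ coexact. If the distribution $Dx$ lies in $\F_{12}$, then $x\in\tilde\E$.
\end{lemma}

\begin{proof}
Away from $Y$ this is interior regularity for the elliptic operator $D\oplus d^*$. On the neck, that operator has the form $\del_t+D_Y$, with $D_Y$ elliptic of order one on $Y$ and independent of $t$. Let $w=\chi(t)x$, where $\chi$ is a cutoff function supported in $(-1,1)$ and equal to $1$ near $0$. Then $v=(\del_t+D_Y)w$ is in $L^2$, and in $L^2_k$ on each side. For $0\leq m\leq k$ we have
$$(\del_t+D_Y)D_Y^mw=D_Y^mv\in L^2,$$
so $D_Y^mw\in L^2_1$ by interior regularity. Hence the derivatives of $w$ along $Y$ of order at most $k+1$ are in $L^2$. On each side, the equation $\del_tw=v-D_Yw$ gives the remaining derivatives, by induction on the number of $t$-derivatives. The two boundary values agree because $w\in L^2_1$.
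\end{proof}

Let $\Pi$ be the $L^2$ projection onto the coexact forms on $X$. For $(a,\phi)\in\E_{12}$ the form $a-\Pi a$ is closed, so $D(\Pi a,\phi)=D(a,\phi)$. By Lemma~\ref{regular} and the closed graph theorem, we get a bounded linear map
\begin{equation}\label{iso}
\E_{12}\to\tilde\E,\qquad(a,\phi)\mapsto(\Pi a,\phi),
\end{equation}
compatible with $D$. It is injective, since $\Cou_j$ contains no nonzero closed form. It is also onto. Given $(b,\phi)\in\tilde\E$, let $a$ be the $\Cou_j$ part of $b$ on each $X_j$. Then $(a,\phi)\in\E_{12}$ by (\ref{trace}). The form $b-a$ is closed on each half and its two pullbacks to $Y$ agree, so it is closed on $X$ and $\Pi a=b$.

Now consider the homotopy
$$f_s:\E_{12}\to\F_{12},\qquad f_s(a,\phi)=sw\bigl((1-s)a+s\Pi a,\ \phi\bigr),\qquad s\in[0,1].$$
Its linear part is $D$ for all $s$, and its nonlinear part is compact. To bound the zeros, write
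$$a-\Pi a=\theta+d\zeta,\qquad\theta\in\hh,\quad\int_X\zeta=0.$$
The function $\zeta$ is in $L^2_1(X)$ and in $L^2_{k+2}$ on each half, hence continuous. The norms of $\theta$ and $\zeta$ are at most a constant times that of $a$.

Suppose $f_s(a,\phi)=0$ over a point $h$ in a fixed compact fundamental domain of $\hh$. Applying the gauge transformation $e^{-s\zeta}$ on both halves shows that $(a,e^{-s\zeta}\phi)$ is a zero of $sw$ over $h-s\theta$. It lies in $\E_{12}$ because $\zeta$ is continuous. Lemma~\ref{exact}(a), with $T=0$, bounds $a$ and $e^{-s\zeta}\phi$. This bounds $\theta$ and $\zeta$, and therefore $\phi$. So (D2) applies. As $f_1$ is the composition of $sw$ with the isomorphism (\ref{iso}), we obtain
\begin{equation}\label{two}
\deg(sw:\E_{12}\to\F_{12})=\deg(sw:\tilde\E\to\F_{12}).
\end{equation}

\subsection{Removing the seam.}
The bundle $\F$ of $L^2_k$ sections over $X$ is a closed subbundle of $\F_{12}$. Let $\rho:\F_{12}\to\F$ be the orthogonal projection. The last homotopy is
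$$D+(1-s)Q+s\rho Q:\tilde\E\to\F_{12},\qquad s\in[0,1].$$

We claim that its zero set does not depend on $s$. A zero $x$ is bounded and belongs to $L^2_1(X)$, as does every element of $\tilde\E$. Suppose $x\in L^2_m(X)$ with $1\leq m\leq k$. Then $Q(x)\in L^2_m(X)$, because $L^2_m\cap L^\infty$ is an algebra. Also $\rho Q(x)\in L^2_k(X)$ by the definition of $\rho$. Thus $Dx\in L^2_m(X)$, and elliptic regularity for $D\oplus d^*$ gives $x\in L^2_{m+1}(X)$. By induction, $x\in\E$. On $\E$ we have $\rho Q=Q$, so the equation reads $sw(x)=0$ for every $s$. This proves the claim, and (D2) applies.

At $s=1$ the nonlinear term takes values in $\F$. By Hodge theory on $X$, any element of $\F_{12}\subset L^2(X)$ can be written as $Dx+v$, where $v$ is smooth and $x\in L^2_1(X)$ has coexact form part. Lemma~\ref{regular} shows that $x\in\tilde\E$. Hence $\F+D\tilde\E=\F_{12}$. Moreover $D^{-1}\F=\E$ by elliptic regularity, and $D+\rho Q=sw$ on $\E$. By (D3),
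\begin{equation}\label{three}
\deg(sw:\tilde\E\to\F_{12})=\deg(sw:\E\to\F)=\Psi(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{gluing}]
Combine (\ref{one}), (\ref{two}) and (\ref{three}). Each step was equivariant and was carried out over all of $P$.

The identification of Thom spectra made along the way involves only the linear operators. First, the spectral boundary conditions $\DD_{0,0}$ were deformed to the matching conditions $\DD_{1,1}$, within the affine family of Subsection~\ref{sec:linear}. Then the index bundle of $\DD_{1,1}$ was identified with that of $D$ on $X$, by restricting sections to the two halves and projecting the forms to the gauge slices. This is the usual cut-and-paste isomorphism of index bundles, that is, the natural identification $\Th(X)=\Th(X_1)\wedge\Th(X_2)$.
\end{proof}

\end{document}
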